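\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{C}[Th]{Corollary}
\newtheorem{D}[Th]{Definition}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{R}[Th]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\bx}{\quad$\Box$\medskip}
\title{Sharp Lipschitz Extension Constants for Direct Sums of Metric Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A.~Brudnyi and Yu.~Brudnyi proved that the linear Lipschitz extension
constant of the direct $p$-sum of $n$ metric trees, $p=1,\infty$, lies
between $c\sqrt n$ and $Cn$. We close this gap. If each tree contains an
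infinite binary tree, the constant is of order $n^{\max(1/2,1/p)}$,
uniformly in $1\le p\le\infty$. The upper estimate holds for all trees.
The case $p=1$ confirms, for nonabelian factors, their conjecture that the
extension constant of a product of $n$ free groups is of order $n$. We also
find the exact order for sums with respect to any symmetric norm, and for
powers of hyperbolic spaces.
\end{abstract}

\tableofcontents

\section{Introduction}
{\bf A.} Let $S$ be a subset of a metric space $M$. Denote by $Ext(S,M)$
the set of bounded linear operators $E:Lip(S)\to Lip(M)$ with $Ef|_S=f$,
where the spaces of real Lipschitz functions carry the usual seminorm.
A.~Brudnyi and Yu.~Brudnyi [BB] studied the quantities
\[
\lambda(S,M):=\inf\{\|E\| : E\in Ext(S,M)\},\qquad
\lambda(M):=\sup_{S\subset M}\lambda(S,M).
\]
One of their main results, [BB, Theorem 2.4], concerns the direct $p$-sum
of nontrivial metric trees $T_1,\dots,T_n$. It asserts that
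\begin{equation}\label{old}
c\sqrt n\le\lambda(\oplus_p\{T_i\}_{1\le i\le n})\le Cn,\qquad p=1,\infty,
\end{equation}
with absolute constants $c,C>0$. They conjectured [BB, \S3.1.D] that for a
product of $n$ free groups, which corresponds to $p=1$, the true order
is $n$.

We show that for trees with enough branching
\begin{equation}\label{new}
10^{-5}\,n^{\max(1/2,1/p)}\le\lambda(\oplus_p\{T_i\}_{1\le i\le n})
\le 101\,n^{\max(1/2,1/p)},\qquad 1\le p\le\infty .
\end{equation}
Thus the correct order in (\ref{old}) is $n$ for $p=1$ and $\sqrt n$ for
$p=\infty$. The main point is the lower estimate.

\medskip\noindent
{\bf B.} For a single tree the problem was solved by Matou\v sek [Ma].
To our knowledge, (\ref{old}) has remained the best estimate for sums of
trees. Later work concentrated on the space $l_p^n$, the sum of $n$ lines.
It is usually stated for Banach-valued maps, see Remark \ref{banach}.
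The bound $\lambda(l_p^n)\le Cn$ of Johnson, Lindenstrauss and Schechtman
[JLS] was improved to $Cn^{1/p}$ for $1\le p\le2$ by the random partition
method of Lee and Naor [LN], and to $C\sqrt n$ for $p>2$ by Naor [N]. The
latter bound is sharp for $p=\infty$. Mendel and Naor [MN] proved that
$\lambda(l_2^n)\ge cn^{1/4}$.

None of the lower estimates available for these spaces exceeds the order
$\sqrt n$. In particular, the one in (\ref{old}) comes from linear
projection constants, which are at most $\sqrt n$. In general, [LN] bounds
the extension constant from above by the separation modulus, a parameter of
random partitions, and a lower bound by the square root of that modulus is
announced in [GN]. For sums of trees this gives at most $\sqrt n$ for $p=1$
and $n^{1/4}$ for $p=2$. In (\ref{new}) the orders are $n$ and $\sqrt n$.

Our upper estimate adapts known ideas. We average a nearest point map, as
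in [JLS] and [BB], against a smooth density. That a smooth choice of the
averaging body can replace $n$ by $\sqrt n$ was discovered, for normed
spaces, in [N].

The lower estimate rests on a new subset of a sum of trees. Its points are
tuples of words whose letters are pairwise ``compatible''. A letter that is
incompatible with some letters of a given point records a position in
$\Z^m$, where $m$ is about $n/2$. This record is stable at all scales
simultaneously, and it converts an extension operator into almost
translation invariant functions on $\Z^m$ with bounded supports. An
isoperimetric inequality finishes the proof.

Several ingredients are borrowed. The trees are paired as in the graphs of
Diestel and Leader [DL]. Compatibility is modelled on Blom's key
distribution scheme [Bl]. Attaching the points of $S$ by long pendant edges
is a standard device, see e.g.\ [NR]. The isoperimetric inequality is a
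discrete relative of the lower bounds for random partitions in [CCGGP] and
[N]. A square root barrier was also passed, by a different construction,
for the $0$-extension problem [ST], [CZ]. Those results concern maps into
$S$ itself and do not apply to linear operators.

\medskip\noindent
{\bf C.} Section 2 states the results, section 3 gives examples and
section 4 lists what remains open. The upper estimate is proved in
section 5, and the lower one in sections 6 and 7.

\medskip\noindent
{\bf Notations.} A metric tree may be any $\RR$-tree. By $\cB$ we denote
the vertex set of the infinite rooted binary tree with edges of length one.
The symbols $\PP$ and $\EE$ stand for probability and expectation, and
$\delta_z$ for the indicator of a point $z$. We use the evident inequality
$\lambda(M')\le K\lambda(M)$, valid when $M'$ embeds into $M$ with
distortion at most $K$.

\section{Formulation of the Main Results}
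It costs nothing to replace $l_p^n$ by a more general space.

\begin{D}
Let $X=(\RR^n,\|\cdot\|_X)$ be symmetric, that is, let the norm be
invariant under permutations and sign changes of the coordinates. The
direct $X$-sum $\oplus_X\{M_i\}$ of metric spaces $(M_i,d_i)$,
$1\le i\le n$, is their product with the metric
$d(x,y):=\|(d_i(x_i,y_i))_{i\le n}\|_X$. We set
\[
a:=\|(1,\dots,1)\|_X,\qquad b:=\max_{v\ne0}\frac{\|v\|_2}{\|v\|_X},
\qquad \kappa(X):=ab .
\]
\end{D}

A symmetric norm is monotone in the moduli of the coordinates. Averaging
$(|v_i|)_{i\le n}$ over all permutations gives the first of the
inequalities
\begin{equation}\label{basic}
\|v\|_1\le\frac na\|v\|_X,\qquad \sqrt n\le\kappa(X)\le n .
\end{equation}
The bound $\kappa(X)\le n$ follows from it, and $v=(1,\dots,1)$ gives
$\kappa(X)\ge\sqrt n$. Note also that $\kappa(l_p^n)=n^{\max(1/2,1/p)}$.

\begin{Th}\label{up}
For every symmetric $X$ and arbitrary metric trees $T_1,\dots,T_n$,
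\[
\lambda(\oplus_X\{T_i\})\le101\,\kappa(X).
\]
\end{Th}

\begin{Th}\label{low}
For every symmetric $X$, the direct $X$-sum of $n$ copies of $\cB$
satisfies
\[
\lambda(\oplus_X\{\cB\})\ge10^{-5}\kappa(X).
\]
\end{Th}

Taking $X=l_p^n$ we obtain

\begin{C}\label{lp}
If each $T_i$ contains an isometric copy of $\cB$, then (\ref{new}) holds.
\end{C}

For $p=\infty$ no branching is needed. By Theorem \ref{up} and the lower
estimate in (\ref{old}), the order is $\sqrt n$ for all nontrivial trees.

\begin{R}\label{banach}
{\rm The subset $S$ constructed for Theorem \ref{low} is finite. Let
$Lip_0(S)$ consist of the functions vanishing at a base point. An
$L$-Lipschitz extension of the evaluation map $S\to Lip_0(S)^*$ defines an
element of $Ext(S,M)$ of norm at most $L$. Hence Theorem \ref{low} also
bounds from below the modulus of [LN], [N] for nonlinear extension of
Banach-valued maps.}
\end{R}

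\section{Examples}
{\bf 3.1. Free groups.}
Let $\mathcal F(A_i)$ be the free group on a set $A_i$ with at least two
elements. The product of these groups, with the word metric of the union of
the $A_i$, is a direct $1$-sum of vertex sets of trees. The positive words
in two generators form a copy of $\cB$. Therefore
\[
10^{-5}n\le\lambda\Big(\prod_{i=1}^n\mathcal F(A_i)\Big)\le101\,n .
\]
This is the conjecture of [BB] for nonabelian free groups.

\medskip\noindent
{\bf 3.2. Hyperbolic spaces.}
Let $H$ be a Gromov-hyperbolic geodesic space of bounded geometry which
contains a bi-Lipschitz copy of $\cB$. The hyperbolic space $\mathbb H^k$,
$k\ge2$, is an example, see [BB, Proposition 7.1]. By a theorem of [NPSS],
in the form quoted in [BB, \S11], $H$ admits a bi-Lipschitz embedding into
a direct sum of finitely many, say $N$, metric trees. So the $p$-sum of $n$
copies of $H$ embeds into a $p$-sum of $Nn$ trees, with distortion
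depending only on $H$. Theorems \ref{up} and \ref{low} give, for all $n$
and $p$,
\[
c(H)\,n^{\max(1/2,1/p)}\le\lambda(\oplus_p\{H\}_{1\le i\le n})
\le C(H)\,n^{\max(1/2,1/p)} .
\]

\section{Open Problems}
(a) The proof of Theorem \ref{low} uses branching in an essential way. It
does not determine the order of $\lambda(l_p^n)$ for $p<\infty$. In
particular it leaves open the case of free groups of rank one, that is, of
$\Z^n$. Is $\lambda(l_1^n)$ of order $\sqrt n$?

\smallskip\noindent
(b) What replaces $\kappa(X)$ when the norm of $X$ is only unconditional?

\section{Proof of Theorem \ref{up}}
By the finiteness property [BB, Corollary 2.2], $\lambda(M)$ is the
supremum of $\lambda(F)$ over the finite subspaces $F\subset M$. We may
therefore replace each $T_i$ by a finite subtree with one infinite ray
attached, and consider only finite nonempty subsets $S$ of
$M:=\oplus_X\{T_i\}$.

For $x\in M$ and $t\in\RR_+^n$, let $x^t$ be obtained by moving each $x_i$
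a distance $t_i$ towards the infinite end of $T_i$. Then
$(x^t)^{t'}=x^{t+t'}$ and $d(x,x^t)=\|t\|_X$. For any $x,x'\in M$ there are
$c,c'\in\RR^n_+$ with $x^c=(x')^{c'}$ and $c_i+c_i'=d_i(x_i,x_i')$. In
particular, $\|c\|_X$ and $\|c'\|_X$ are at most $d(x,x')$.

Let $\phi(t):=2\sin^2\pi t$ on $[0,1]$ and $\phi:=0$ elsewhere. Then
$\Phi(t):=\prod_i\phi(t_i)$ is a $C^1$ probability density supported in
$[0,1]^n$.

\begin{Lm}\label{fisher}
The functions $c\cdot\nabla\Phi$ and $n\Phi+t\cdot\nabla\Phi$ have integral
zero. Their $L_1$-norms are at most $2\pi\|c\|_2$ and $2\pi\sqrt n$,
respectively.
\end{Lm}
{\bf Proof.} Let $t$ be distributed with density $\Phi$, and put
$Y_i:=\phi'(t_i)/\phi(t_i)$. Then $\EE Y_i=0$, $\EE Y_i^2=4\pi^2$ and
$\EE\, t_iY_i=-1$. The two functions, divided by $\Phi$, equal
$\sum c_iY_i$ and $\sum(1+t_iY_i)$. These are sums of independent centred
variables, with variances at most $4\pi^2\|c\|_2^2$ and $4\pi^2n$. Apply
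the Cauchy--Schwarz inequality.\bx

Let $P:M\to S$ be the nearest point map, with ties broken by a fixed
ordering of $S$. It is Borel measurable. Set $h(x):=d(x,S)/a$ and
\[
(Ef)(x):=\int_{[0,1]^n}f\big(P(x^{h(x)t})\big)\Phi(t)\,dt .
\]
This is a linear extension operator. Assume that $f$ is $1$-Lipschitz. The
point $x':=x^{h(x)t}$, $t\in[0,1]^n$, is within distance $ah(x)=d(x,S)$ of
$x$. Hence
\begin{equation}\label{osc}
|f(Px')-f(Px)|\le d(x',S)+d(x',x)+d(x,S)\le4ah(x).
\end{equation}
In particular, for $s\in S$,
\begin{equation}\label{near}
|(Ef)(x)-f(s)|\le4d(x,S)+d(Px,s)\le6d(x,s).
\end{equation}
Since $32\pi<101$, it suffices to show that
\begin{equation}\label{step}
|(Ef)(x)-(Ef)(x^c)|\le16\pi\kappa(X)\|c\|_X,\qquad c\in\RR_+^n .
\end{equation}

If the path $x^{\tau c}$, $0\le\tau\le1$, meets $S$, this follows from
(\ref{near}). Otherwise put $g(t):=f(P(x^t))$ on $\RR_+^n$, extend $g$ by
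zero, and consider the $C^1$ function
\[
G(y,h):=h^{-n}\int g(t)\,\Phi\Big(\frac{t-y}h\Big)dt,\qquad h>0 .
\]
We have $(Ef)(x^y)=G(y,h(x^y))$ along the path. Differentiating and using
that both kernels of Lemma \ref{fisher} have integral zero, we get
\begin{align*}
c\cdot\nabla_yG&=-\frac1h\int\big(g(y+ht)-g(y)\big)\,c\cdot\nabla\Phi\,dt,\\
\partial_hG&=-\frac1h\int\big(g(y+ht)-g(y)\big)(n\Phi+t\cdot\nabla\Phi)\,dt .
\end{align*}
At $h=h(x^y)$, inequality (\ref{osc}) and Lemma \ref{fisher} bound these by
$8\pi a\|c\|_2$ and $8\pi a\sqrt n$. The function
$\tau\mapsto h(x^{\tau c})$ has Lipschitz constant at most $\|c\|_X/a$. So
for almost all $\tau$
\[
\Big|\frac d{d\tau}(Ef)(x^{\tau c})\Big|
\le8\pi(ab+\sqrt n)\|c\|_X\le16\pi\kappa(X)\|c\|_X .
\]
This proves (\ref{step}) and the theorem.\bx

\section{Proof of Theorem \ref{low}: the Construction}
For $n\le2$ there is nothing to prove, since $\lambda\ge1$. From now on
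$n\ge3$. We will establish the following.

\begin{Proposition}\label{finite}
There are finite rooted trees with edges of length one, and a subset $S$ of
the direct $X$-sum $M$ of their vertex sets, such that
$\lambda(S,M)\ge\kappa(X)/40000$.
\end{Proposition}

This implies the theorem. Indeed, choose $c\ge1$ so that every vertex of
these trees has at most $2^c$ children. Encode the children of each vertex
by distinct binary strings of length $c$, each followed by $c$ zeros.
Concatenating the codes along the path from the root maps each vertex set
into $\cB$. Two vertices at distance $d$ go to points at distance $2cd$ if
one is an ancestor of the other. Otherwise $d\ge2$, and the distance of the
images lies between $2cd-2c\ge cd$ and $2cd$. Hence $M$ embeds into
$\oplus_X\{\cB\}$ with distortion at most $2$.

\medskip\noindent
{\bf 6.1. Parameters.}
Let $m:=[(n-1)/2]$, so that $m\ge n/4$ and $2m+1\le n$. We regard $\RR^m$
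as a coordinate subspace of $X$. There is a nonzero $v\in\Z^m$ with
\begin{equation}\label{v}
\|v\|_2\ge\frac b3\|v\|_X .
\end{equation}
To see this, take a vector on which $b$ is attained and keep its $m$
coordinates of largest modulus. This retains at least half of the Euclidean
norm and does not increase the $X$-norm. Then approximate by a rational
vector and rescale.

Fix an integer $J$ with $2^J\ge2n^2$, and put
\[
r:=m\|v\|_1,\qquad \rho_j:=2^jr\quad(0\le j\le J+1).
\]
Next choose an integer $W_0$ with
\begin{equation}\label{W}
6n\rho_J\|v\|_1/W_0\le10^{-3},
\end{equation}
and set $W:=3W_0$, $K:=2mW$. Finally choose a prime $q>K$ so large that
\begin{equation}\label{q}
\eta:=K\|v\|_1\Big(\frac K{[q/K]}+\frac1q\Big)
\quad\text{satisfies}\quad 6n\rho_J\eta\le10^{-3}.
\end{equation}

\medskip\noindent
{\bf 6.2. The space $M$ and the subset $S$.}
A {\em slot} is a triple $\sigma=(k,\pm,y)$ with $1\le k\le m$ and
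$1\le y\le W$. There are $K$ slots. Choose pairwise disjoint sets
$\Omega_\sigma\subset\FF_q$, each with $[q/K]$ elements. A {\em letter} in
the slot $\sigma$ is a pair $(\alpha,P)$, where $\alpha\in\Omega_\sigma$
and $P$ is a polynomial over $\FF_q$ of degree at most $K$. Thus a letter
determines its slot. Letters $(\alpha,P)$ and $(\beta,Q)$ are called
{\em compatible} if
\[
P(\beta)=Q(\alpha).
\]
Every letter is compatible with itself.

The vertices of the tree $T_{k,\pm}$ are the words of length at most $W$
whose $y$-th letter is in the slot $(k,\pm,y)$. Each word is joined to its
extensions by one letter. A {\em configuration} $w=(w_{k,\pm})$ is a choice
of one word in each of these $2m$ trees. We write $\Lambda(w)$ for the set
of all its letters.

Let $\cC$ be the set of configurations $u$ such that
\begin{itemize}
\item[(i)] the lengths of $u_{k,-}$ and $u_{k,+}$ add up to $W$ for every
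$k$;
\item[(ii)] any two letters of $u$ are compatible.
\end{itemize}
The {\em position} of $u\in\cC$ is the vector $t(u)\in\Z^m$ formed by the
lengths of the words $u_{k,-}$.

The tree number $2m+1$ is a star with centre $o$. For each $u\in\cC$ it has
one leg made of $r$ edges and ending at a leaf $o_u$. If $n=2m+2$, the last
tree is a point. Let $(M,d)$ be the direct $X$-sum of the vertex sets. We
identify a configuration $w$ with the point $(w,o)\in M$, and define
\[
S:=\{\hat u:=(u,o_u)\ :\ u\in\cC\}.
\]
Let $d_1$ be the metric of the direct $1$-sum on the same set. By
(\ref{basic}), $d_1\le(n/a)d$. Since the letters of a common initial
segment belong to both words,
\begin{equation}\label{sym}
|\Lambda(s)\,\triangle\,\Lambda(s')|+2r\le d_1(\hat s,\hat s'),
\qquad s\ne s'\ \text{in}\ \cC .
\end{equation}

\medskip\noindent
{\bf 6.3. Test functions.}
By (i), every $u\in\cC$ has exactly $mW$ letters. So for $u,s\in\cC$ we may
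set
\[
D(u,s):=|\Lambda(s)\setminus\Lambda(u)|=|\Lambda(u)\setminus\Lambda(s)| .
\]
For a letter $\ell$, define $z(u,\ell)\in\Z^m$ by letting its $k$-th
coordinate be the number of letters of $u_{k,+}$ incompatible with $\ell$.
Then
\begin{equation}\label{supp}
\|t(s)-t(u)\|_1\le D(u,s),\qquad
\|z(u,\ell)\|_1\le D(u,s)\quad\text{for }\ell\in\Lambda(s).
\end{equation}
Indeed, by (i) one of the words $s_{k,\pm}$ occupies $|t_k(s)-t_k(u)|$
slots not occupied by $u$, which gives the first inequality. By (ii), a
letter of $u$ incompatible with $\ell\in\Lambda(s)$ cannot belong to $s$,
which gives the second.

For $0\le j\le J$, let $\chi_j$ be the continuous function on $\RR_+$ which
is affine between consecutive points $\rho_0,\dots,\rho_{J+1}$, is constant
on $[0,\rho_0]$ and on $[\rho_{J+1},\infty)$, equals $1$ at $\rho_j$, and
vanishes at the other $\rho_i$. It is supported in $[0,2\rho_j]$, and for
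$j\ge1$ it vanishes on $[0,r]$. Writing $D$ for $D(u,s)$, define functions
on $\Z^m$ by
\begin{align*}
\Psi_0(u,s)&:=\rho_0\chi_0(D)\,\delta_{t(s)-t(u)},\\
\Psi_j(u,s)&:=\rho_j\frac{\chi_j(D)}D\,\theta(u,s)\quad(1\le j\le J),
\qquad
\theta(u,s):=\sum_{\ell\in\Lambda(s)\setminus\Lambda(u)}\delta_{z(u,\ell)},
\end{align*}
with $\Psi_j:=0$ if $j\ge1$ and $D=0$.

We regard $\Psi:=(\Psi_j)_{0\le j\le J}$ as an element of
$l_1(\{0,\dots,J\}\times\Z^m)$. From now on $\|\cdot\|$, applied to such
functions, is the $l_1$-norm. The function $\Psi_j(u,s)$ is nonnegative and
has total mass $\rho_j\chi_j(D)$, so $\|\Psi(u,s)\|\le\rho_J$. By
(\ref{supp}) it is supported in the ball $\{\|z\|_1\le2\rho_j\}$.

\begin{Lm}\label{lip}
For $u,s,s'\in\cC$ we have
$\|\Psi(u,s)-\Psi(u,s')\|\le5\,d_1(\hat s,\hat s')$.
\end{Lm}
{\bf Proof.} On the cone of nonnegative $\theta\in l_1(\Z^m)$ consider the
map
\[
H(\theta):=\Big(\rho_j\chi_j(\|\theta\|)\frac\theta{\|\theta\|}\Big)
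_{1\le j\le J},
\]
which vanishes for $\|\theta\|\le r$. For almost all $D>0$ we have
$\sum_{j\ge1}\rho_j|\chi_j'(D)|\le3$ and $\sum_{j\ge1}\rho_j\chi_j(D)\le D$.
Along a segment in the cone, the derivative of $\|\theta\|$ is at most
$\|\dot\theta\|$ in modulus, and that of $\theta/\|\theta\|$ has norm at
most $2\|\dot\theta\|/\|\theta\|$. Hence $H$ is $5$-Lipschitz.

Now $(\Psi_j(u,s))_{j\ge1}=H(\theta(u,s))$. Since $z(u,\ell)$ does not
depend on $s$,
\[
\|\theta(u,s)-\theta(u,s')\|\le|\Lambda(s)\,\triangle\,\Lambda(s')| .
\]
Finally, $\|\Psi_0(u,s)-\Psi_0(u,s')\|\le2r$. It remains to use
(\ref{sym}).\bx

\noindent
{\bf 6.4. Random configurations.}
Let $B(x,y)$ be uniformly distributed among the symmetric polynomials over
$\FF_q$ of degree at most $K$ in each variable. Let $\alpha_\sigma$ be
uniformly distributed in $\Omega_\sigma$, all these variables being
independent. The letters
\[
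\ell_\sigma:=(\alpha_\sigma,B(\alpha_\sigma,\cdot))
\]
are pairwise compatible, because $B$ is symmetric. For
$t\in\{0,\dots,W\}^m$, let $u_t\in\cC$ be the configuration of position $t$
composed of these letters.

Let $\xi\in\Z^m$ be obtained from $v$ by permuting the coordinates and
changing signs. Assume that $t$ and $t+\xi$ lie in $\{0,\dots,W\}^m$, and
put $u:=u_t$, $u':=u_{t+\xi}$. Let $w$ be the configuration which has, in
each tree, the shorter of the words of $u$ and $u'$. For each $k$, the
configuration $u$ exceeds $w$ by $|\xi_k|$ letters in one of the trees
$T_{k,\pm}$, and $u'$ exceeds $w$ by $|\xi_k|$ letters in the other one.
Hence
\begin{equation}\label{edge}
d(u,w)=d(u',w)=\|v\|_X ,
\end{equation}
and the set $\Delta:=(\Lambda(u)\cup\Lambda(u'))\setminus\Lambda(w)$ has
$2\|v\|_1$ elements.

Call $s\in\cC$ {\em generic} if every letter of
$\Lambda(s)\setminus\Lambda(w)$ is incompatible with every letter of
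$\Delta$. Let $\tau_\xi$ be the translation of functions on $\Z^m$ given by
$\tau_\xi\delta_z=\delta_{z-\xi}$. It acts on $\Psi$ componentwise.

\begin{Lm}\label{shift}
If $s$ is generic, then $\Psi(u',s)=\tau_\xi\Psi(u,s)$.
\end{Lm}
{\bf Proof.} A letter is compatible with itself, so $\Lambda(s)$ does not
meet $\Delta$. Therefore
\[
\Lambda(s)\setminus\Lambda(u)=\Lambda(s)\setminus\Lambda(w)
=\Lambda(s)\setminus\Lambda(u'),
\]
and $D(u,s)=D(u',s)$. Let $\ell$ belong to this set. The length of
$u'_{k,+}$ is that of $u_{k,+}$ minus $\xi_k$. The letters by which these
two words differ lie in $\Delta$, so all of them are incompatible with
$\ell$. Hence $z(u',\ell)=z(u,\ell)-\xi$. Also
$t(s)-t(u')=t(s)-t(u)-\xi$.\bx

\begin{Lm}\label{generic}
For every fixed $s\in\cC$ we have
$\PP(s\text{ is not generic}\mid w)\le\eta$.
\end{Lm}
{\bf Proof.} Let $A$ be the set of slots occupied by $w$. It depends only
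on $t$ and $\xi$, and $|A|\le K$. Condition on the value of $w$. Then $B$
is uniformly distributed among the symmetric polynomials for which
$B(\alpha_\sigma,\cdot)$, $\sigma\in A$, are prescribed. The variables
$\alpha_\sigma$, $\sigma\notin A$, remain uniform and independent of $B$.

Fix a letter $\ell=(\beta,Q)\notin\Lambda(w)$. We claim that the
polynomials $B(\beta,\cdot)$ and $Q$ coincide with probability at most
$1/q$. If $\beta=\alpha_\sigma$ for some $\sigma\in A$, they cannot
coincide, since $\ell\ne\ell_\sigma$. Otherwise
$R(x):=\prod_{\sigma\in A}(x-\alpha_\sigma)$ does not vanish at $\beta$.
Adding $cR(x)R(y)$, $c\in\FF_q$, to $B$ preserves its conditional
distribution and changes $B(\beta,\beta)$ by $cR(\beta)^2$. So
$B(\beta,\beta)$ is uniform on $\FF_q$, and the claim follows.

Now let $\sigma\notin A$. The letters $\ell_\sigma$ and $\ell$ are
compatible exactly when $\alpha_\sigma$ is a root of $B(\beta,\cdot)-Q$.
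If this polynomial is nonzero, it has at most $K$ roots. So compatibility
has probability at most $K/[q/K]+1/q$. Sum over at most $mW$ letters $\ell$
of $s$ and over the $2\|v\|_1$ slots of $\Delta$.\bx

\section{Proof of Theorem \ref{low}: the Final Part}
{\bf 7.1. An isoperimetric inequality.}
Let $\xi_k:=\varepsilon_kv_{\pi(k)}$, where the signs $\varepsilon_k$ and
the permutation $\pi$ of $\{1,\dots,m\}$ are independent and uniformly
distributed.

\begin{Lm}\label{iso}
Let $\nu$ be a real function on $\Z^m$ supported in $\{\|z\|_1\le R\}$,
where $R\ge m\|v\|_2$. Then
\[
\EE_\xi\|\nu-\tau_\xi\nu\|\ge\frac{m\|v\|_2}{50R}\|\nu\| .
\]
\end{Lm}
{\bf Proof.} Write $[x]_h$ for the point of $[-h,h]$ nearest to $x$. Put
$h:=4R/m$, so that $h\ge4\|v\|_2$, and
\[
A_\xi(z):=\frac1{4h\|v\|_2}\sum_k\xi_k[z_k]_h,\qquad
\varphi_\xi(z):=[A_\xi(z)]_1 .
\]
Fix $z$ with $\|z\|_1\le R$. The set $I:=\{k:|z_k|\le h/2\}$ has at least
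$m/2$ elements. The number $\xi_k([z_k+\xi_k]_h-[z_k]_h)$ lies in
$[0,\xi_k^2]$, and equals $\xi_k^2$ for $k\in I$. Hence
\[
\frac1{4h\|v\|_2}\sum_{k\in I}\xi_k^2\le A_\xi(z+\xi)-A_\xi(z)
\le\frac{\|v\|_2}{4h}\le\frac12 .
\]
For fixed $\pi$, the mean of $A_\xi(z)^2$ over the signs is at most $1/16$.
So $|A_\xi(z)|\le1/2$ with probability at least $3/4$. On this event the
increment of $\varphi_\xi$ equals that of $A_\xi$, and off it the increment
is nonnegative. Averaging next over $\pi$, we get
\[
\EE_\xi\big(\varphi_\xi(z+\xi)-\varphi_\xi(z)\big)
\ge\frac34\cdot\frac{\|v\|_2^2/2}{4h\|v\|_2}
=\frac{3m\|v\|_2}{128R}\ge\frac{m\|v\|_2}{50R}.
\]
Multiply by $|\nu(z)|$ and sum over $z$. Since $|\varphi_\xi|\le1$,
\[
\sum_z|\nu(z)|\big(\varphi_\xi(z+\xi)-\varphi_\xi(z)\big)
=\sum_z\varphi_\xi(z)\big(|\nu(z-\xi)|-|\nu(z)|\big)
\le\|\nu-\tau_\xi\nu\| ,
\]
and the lemma follows.\bx

\noindent
{\bf 7.2. Proof of Proposition \ref{finite}.}
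Let $E\in Ext(S,M)$ and $L:=\|E\|$. If $L>n$, we are done by
(\ref{basic}). So let $L\le n$. Write
\[
(Ef)(x)=\sum_{s\in\cC}F(x,s)f(\hat s).
\]
The coefficients $F(x,s)$ may have either sign. The same formula extends
functions with values in a normed space. By the Hahn--Banach theorem, it
multiplies their Lipschitz constants by at most $L$.

Let $e:=\|(1,0,\dots,0)\|_X$, so that $e\le a$. We have $d(u,\hat u)=re$
for $u\in\cC$, and distinct points of $S$ are at distance at least $2re$.
We claim that
\begin{equation}\label{tv}
\sum_{s\in\cC}|F(w,s)|\le3n\qquad
\text{if }d(w,u)\le\|v\|_X\text{ for some }u\in\cC .
\end{equation}
Indeed, $f(\hat s):=\operatorname{sign}F(w,s)$ has Lipschitz constant at
most $1/(re)$. Since $\|v\|_X\le e\|v\|_1\le re$, we have
$d(w,\hat u)\le2re$. Thus $(Ef)(w)\le f(\hat u)+2L\le3n$.

Now extend the test functions:
\[
G(u,x):=\sum_{s\in\cC}F(x,s)\Psi(u,s),\qquad u\in\cC,\ x\in M .
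\]
By Lemma \ref{lip}, $G(u,\cdot)$ is $(5Ln/a)$-Lipschitz on $(M,d)$. By
(\ref{tv}), $\|G(u,u)\|\le3n\rho_J$. Let $\Pi:=\{W_0+1,\dots,2W_0\}^m$ and
set
\[
N(t):=\EE\,G(u_t,u_t),\qquad
\nu=(\nu_j)_{0\le j\le J}:=\frac1{|\Pi|}\sum_{t\in\Pi}N(t).
\]
Each $\nu_j$ is supported in $\{\|z\|_1\le2\rho_j\}$. We show that $\nu$ is
not small, but is almost invariant under translations.

\begin{Lm}\label{mass}
$\sum_{j=0}^J\|\nu_j\|/\rho_j\ge1/2$.
\end{Lm}
{\bf Proof.} The function $\chi:=\sum_j\chi_j$ is $(1/\rho_J)$-Lipschitz
and $\chi(0)=1$. For $u\in\cC$ put $f_u(\hat s):=\chi(D(u,s))$. By
(\ref{sym}), $f_u$ has Lipschitz constant at most $n/(a\rho_J)$, and
$f_u(\hat u)=1$. Since $\Psi_j(u,s)$ has total mass $\rho_j\chi_j(D(u,s))$,
\[
\sum_j\frac1{\rho_j}\sum_zG_j(u,u)(z)=(Ef_u)(u)
\ge1-\frac{Ln\,re}{a\rho_J}\ge1-\frac{n^2}{2^J}\ge\frac12 .
\]
Average this over $u=u_t$, $t\in\Pi$.\bx

\begin{Lm}\label{inv}
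For every signed permutation $\xi$ of $v$,
\[
\|\nu-\tau_\xi\nu\|\le10L\,\frac na\|v\|_X+\frac1{500}.
\]
\end{Lm}
{\bf Proof.} Let $t\in\Pi$. By (\ref{W}), $\|v\|_1\le W_0$, so
$t+\xi\in\{0,\dots,W\}^m$. Let $u,u',w$ be as in 6.4. By (\ref{edge}), each
of $\|G(u,u)-G(u,w)\|$ and $\|G(u',u')-G(u',w)\|$ is at most
$5L(n/a)\|v\|_X$. By Lemma \ref{shift},
\[
\|G(u',w)-\tau_\xi G(u,w)\|\le2\rho_J\sum_{s\ \text{not generic}}|F(w,s)| .
\]
The coefficients $F(w,s)$ depend only on $w$ and $s$. Conditioning on $w$
and using Lemma \ref{generic}, (\ref{tv}) and (\ref{q}), we see that the
expectation of the right-hand side is at most $6n\rho_J\eta\le10^{-3}$.
Therefore
\begin{equation}\label{Nt}
\|N(t+\xi)-\tau_\xi N(t)\|\le10L\,\frac na\|v\|_X+10^{-3}.
\end{equation}
Further, $|\Pi\,\triangle\,(\Pi+\xi)|\le2\|v\|_1|\Pi|/W_0$ and
$\|N(\cdot)\|\le3n\rho_J$. By (\ref{W}), the mean of $N(t+\xi)$ over
$t\in\Pi$ differs from $\nu$ by at most $10^{-3}$ in norm. It remains to
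average (\ref{Nt}) over $\Pi$.\bx

We apply Lemma \ref{iso} to each $\nu_j$ with $R=2\rho_j$. This is
legitimate because $\rho_j\ge r\ge m\|v\|_2$. Summing over $j$ and using
Lemmas \ref{mass} and \ref{inv}, we obtain
\[
\frac{m\|v\|_2}{200}\le\frac{m\|v\|_2}{100}\sum_j\frac{\|\nu_j\|}{\rho_j}
\le\EE_\xi\|\nu-\tau_\xi\nu\|\le10L\,\frac na\|v\|_X+\frac1{500}.
\]
Since $m\|v\|_2\ge1$ and $m\ge n/4$, this and (\ref{v}) give
\[
L\ge\frac3{10^4}\cdot\frac mn\cdot a\,\frac{\|v\|_2}{\|v\|_X}
\ge\frac{ab}{40000}.
\]
Proposition \ref{finite}, and with it Theorem \ref{low}, is proved.\bx

\begin{thebibliography}{CCGGP}
\bibitem[BB]{BB} A.~Brudnyi and Yu.~Brudnyi, Metric spaces with linear
extensions preserving Lipschitz condition, Amer. J. Math. 129 (2007),
217--314. Numbering follows arXiv:math/0404304.
\bibitem[Bl]{Bl} R.~Blom, An optimal class of symmetric key generation
systems, EUROCRYPT 84, Lecture Notes in Comput. Sci. 209 (1985), 335--338.
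\bibitem[CCGGP]{CCGGP} M.~Charikar, C.~Chekuri, A.~Goel, S.~Guha and
S.~Plotkin, Approximating a finite metric by a small number of tree
metrics, Proc. 39th FOCS, 1998.
\bibitem[CZ]{CZ} Q.~Chen and W.~Zhu, Almost tight hardness of approximation
for $0$-extension, arXiv:2611.33928.
\bibitem[DL]{DL} R.~Diestel and I.~Leader, A conjecture concerning a limit
of non-Cayley graphs, J. Algebraic Combin. 14 (2001), 17--25.
\bibitem[GN]{GN} M.~A.~Gunes and A.~Naor, The separation modulus of
unitarily invariant matrix norms, arXiv:2508.03853.
\bibitem[JLS]{JLS} W.~B.~Johnson, J.~Lindenstrauss and G.~Schechtman,
Extensions of Lipschitz maps into Banach spaces, Israel J. Math. 54 (1986),
129--138.
\bibitem[LN]{LN} J.~R.~Lee and A.~Naor, Extending Lipschitz functions via
random metric partitions, Invent. Math. 160 (2005), 59--95.
\bibitem[Ma]{Ma} J.~Matou\v sek, Extension of Lipschitz mappings on metric
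trees, Comment. Math. Univ. Carolin. 31 (1990), 99--104.
\bibitem[MN]{MN} M.~Mendel and A.~Naor, Spectral calculus and Lipschitz
extension for barycentric metric spaces, Anal. Geom. Metr. Spaces 1 (2013),
163--199.
\bibitem[N]{N} A.~Naor, Extension, separation and isomorphic reverse
isoperimetry, arXiv:2112.11523.
\bibitem[NPSS]{NPSS} A.~Naor, Y.~Peres, O.~Schramm and S.~Sheffield, Markov
chains in smooth Banach spaces and Gromov-hyperbolic metric spaces, Duke
Math. J. 134 (2006), 165--197.
\bibitem[NR]{NR} A.~Naor and Y.~Rabani, On Lipschitz extension from finite
subsets, Israel J. Math. 219 (2017), 115--161.
\bibitem[ST]{ST} R.~Schwartz and N.~Tur, The metric relaxation for
$0$-extension admits an $\Omega(\log^{2/3}k)$ gap, Proc. 53rd STOC, 2021.
\end{thebibliography}
\end{document}
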